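\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}{\operatorname{span}}

\title{\textbf{A Sharp Symplectic Singleton Bound for Degenerate Stabiliser Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the Quantum Singleton Bound for stabiliser codes in prime dimension by a term that
measures degeneracy, and we show that this term is optimal. If an $[[n,k,d]]$ code with $k\ge1$ has
$\nu$ independent stabilisers supported on one set of $d-1$ qudits, then $k+2(d-1)+\varphi\le n$.
Here $\varphi=k+\max\{0,\nu-\lfloor(d-1)/2\rfloor\}$ when $k<\nu\le d-1-k$, and $\varphi=\nu$
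otherwise. For every $k$, $d$ and $\nu$, equality occurs over all sufficiently large prime fields. The
proof combines the cleaning lemma with Lov\'asz's matroid parity theorem. The bound fails in composite
dimension, so it does not follow from entropy inequalities. We also determine the least entanglement
needed by an additive entanglement-assisted code in dimension $p^e$ with $p>n$, which answers a
question of Baek, Won, and Kim.
\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:introduction}

A quantum error-correcting code spreads $k$ logical qudits over $n$ physical ones so that any $d-1$ of
the latter may be lost. The basic restriction on these numbers is the \emph{Quantum Singleton
Bound}~\cite{KL,Rains},
\begin{equation}\label{eq:QSB}
  k+2(d-1)\le n .
\end{equation}
Dehmel and Li~\cite{DL} recently derived~\eqref{eq:QSB} for stabiliser codes over a prime field by
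symplectic linear algebra, and formalised the derivation in \texttt{Lean4}. Their aim was to recover
without entropy a bound that entropy already gives. It is natural to ask whether the symplectic method
can prove more.

Over large fields, \eqref{eq:QSB} is attained for all $k$ and $d$. An improvement that holds over
every field must therefore involve a further parameter of the code. A theorem of Rains~\cite{Rains}
suggests which one: codes attaining~\eqref{eq:QSB} have no nontrivial stabiliser of weight below $d$.
We call the largest number of independent stabilisers supported on one set of $d-1$ qudits the
\emph{degeneracy} of the code. It equals the largest amount by which the entropy of $d-1$ qudits falls
short of its maximum.

In this paper we determine the exact cost of degeneracy. Put $t=d-1$. We prove that degeneracy at
least $\nu$ forces
\begin{equation}\label{eq:main}
  k+2(d-1)+\varphi(k,t,\nu)\le n,
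  \qquad
  \varphi(k,t,\nu):=
  \begin{cases}
    \nu, & \nu\le k \text{ or } \nu>t-k,\\
    k, & k<\nu\le\lfloor t/2\rfloor,\\
    k+\nu-\lfloor t/2\rfloor, & \max\{k,\lfloor t/2\rfloor\}<\nu\le t-k,
  \end{cases}
\end{equation}
and that equality is possible for every $k\ge1$ and $0\le\nu\le t$. The case $\nu=0$
is~\eqref{eq:QSB}, and $\nu=1$ is Rains's theorem for these codes. For example, with $k=10$ and
$d=101$, the Singleton bound gives $n\ge210$. Over large prime fields the least lengths for
$\nu=10,50,80,91$ are $220,220,250,301$.

The argument has three ingredients:
\begin{enumerate}[label=(\roman*)]
  \item \textbf{Cleaning for subspaces.} The cleaning identity holds for any subspace of Pauli
        operators and its symplectic complement. In particular, we may allow just one of the two
        Pauli directions at a qudit.
  \item \textbf{A rank count.} If $\nu$ exceeds the slack in~\eqref{eq:QSB}, many stabilisers are
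        supported on the other $n-t$ qudits. Nevertheless, they can realise all Pauli patterns only
        on small sets of qudits.
  \item \textbf{Matroid parity.} Lov\'asz's min--max theorem converts this restriction into a pair of
        complementary subspaces that have small support modulo the stabiliser. Applying~(i) to this
        pair gives the bound.
\end{enumerate}

\paragraph{Entanglement assistance.}
A related rank count gives a sharp form of~\eqref{eq:QSB} for additive codes in dimension $p^e$ that
use $c$ shared entangled pairs. For $2(d-1)\ge n$ we prove
\[
  c\ \ge\ k+\bigl(2(d-1)-n\bigr)\max\Bigl\{0,\ \frac1e\Bigl\lceil\frac{2ek}{n-d+1}\Bigr\rceil-1\Bigr\},
\]
and equality is attained whenever $p>n$. Without the ceiling this is the entropic bound of Grassl,
Huber, and Winter~\cite{GHW}.

\section{Related work}\label{sec:related}

\paragraph{Singleton bounds and degeneracy.}
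The bound~\eqref{eq:QSB} is due to Knill and Laflamme~\cite{KL} for qubits and to Rains~\cite{Rains}
in every local dimension. Entropic treatments of the bound and its equality case appear
in~\cite{GHW,HG}. Another line of work shows that degenerate codes obey bounds first proved for
nondegenerate ones. Zhang and Chen~\cite{ZC1,ZC2} did this for the Hamming bound, and Grishin and
Zabokritskiy~\cite{GZ} for a family interpolating between the Hamming and Singleton bounds. Nemec and
Tansuwannont~\cite{NT} gave a Hamming-like bound specific to degenerate stabiliser codes. What these
results add to~\eqref{eq:QSB} depends on the local dimension, whereas~\eqref{eq:main} does not.

\paragraph{Entanglement-assisted codes.}
The inequality $k+2(d-1)\le n+c$ of Brun, Devetak, and Hsieh~\cite{BDH} holds for $2(d-1)\le n$.
Grassl~\cite{Grassl} used teleportation to violate it at larger distances, and Grassl, Huber, and
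Winter~\cite{GHW} proved a corrected bound. Space sharing attains the corrected bound in the capacity
sense~\cite{SJ}.

The closest work to ours is that of Baek, Won, and Kim~\cite{BWK}. They prove the inequality
of~\cite{BDH} for $\F_q$-linear codes with $2k>n-d+1$, and leave open the right condition for additive
codes. Their theorem also implies $k+2(d-1)+\min\{k,\nu\}\le n$, if one regards the $d-1$ qudits as
the receiver's share. That part of~\eqref{eq:main} should be credited to them. Lemma~\ref{lem:full}
and the lower bound in Theorem~\ref{thm:EA} extend their greedy rank argument. The third line
of~\eqref{eq:main} requires errors on both sides of the cut, which their setting does not include.

\paragraph{Cleaning and matroid parity.}
The symplectic model goes back to~\cite{CRSS,Gottesman} and the cleaning lemma to Bravyi and
Terhal~\cite{BT}. Kalachev and Sadov~\cite{KS} developed the latter as a statement about subspaces.
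The only external theorem in our proof of~\eqref{eq:main} is Lov\'asz's formula for selecting
independent lines~\cite{Lovasz}, which we state in Section~\ref{sec:parity}.

\section{Contributions}\label{sec:contributions}

\begin{enumerate}[label=(\roman*)]
  \item \emph{(Primary contribution.)} We prove~\eqref{eq:main} over every prime field
        (Theorem~\ref{thm:main}) and attain it for all parameters over large prime fields
        (Theorem~\ref{thm:sharp}). Hence no stronger field-independent bound in terms of $k$, $d$ and
        a lower bound on the degeneracy exists.
  \item We bound the entanglement consumed by additive codes in dimension $p^e$, and attain the bound
        for all parameters when $p>n$ (Theorem~\ref{thm:EA}). This gives the condition asked for
        in~\cite{BWK}.
\end{enumerate}

\section{Conventions and symplectic model}\label{sec:symplectic}

Let $\F=\F_p$ and $[n]=\{1,\dots,n\}$, and write $y_+=\max\{y,0\}$. Pauli operators modulo phases form
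the space $V=\F^n\times\F^n$, with the nondegenerate alternating form
\[
  \langle u,v\rangle=u_X\cdot v_Z-u_Z\cdot v_X .
\]
For subspaces $U,W\le V$ we have $\dim U+\dim U^\perp=2n$ and $(U\cap W)^\perp=U^\perp+W^\perp$.

\section{Support, distance, and degeneracy}\label{sec:support}

\begin{definition}[Support and restriction]
The support of $v$ is the set of $i$ with $(v_X(i),v_Z(i))\ne(0,0)$, and its size is the weight of
$v$. A vector of weight at most one is \emph{local}. For $E\subseteq[n]$, let $V_E$ consist of the
vectors supported in $E$, and let $r_E:V\to V_E$ be the coordinate projection. We write $V_i$ and
$r_i$ when $E=\{i\}$.
\end{definition}

Thus $\dim V_E=2|E|$ and $V_E^\perp=V_{E^c}$.

\begin{definition}[Stabiliser code and degeneracy]
An $[[n,k,d]]$ code with $k\ge1$ is a subspace $S\le S^\perp$ of dimension $n-k$ such that the least
weight in $S^\perp\setminus S$ is $d$. Put $S_E=S\cap V_E$. The \emph{degeneracy} of the code is
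$\max\{\dim S_T:|T|\le d-1\}$.
\end{definition}

The degeneracy is at most $d-1$, because $S_T$ is isotropic in $V_T$. A set $E$ is \emph{correctable}
if $S^\perp\cap V_E=S_E$. In Sections~\ref{sec:cleaning}--\ref{sec:singleton} we fix a code and an
integer $0\le t\le d-1$, so that all sets of size at most $t$ are correctable. We put
\[
  \Delta:=n-k-2t .
\]

\section{Cleaning lemma for subspaces}\label{sec:cleaning}

\begin{definition}[Logical content]
For a subspace $U\le V$, let $g(U)=\dim(S^\perp\cap U)-\dim(S\cap U)$. This is the dimension of the
image of $S^\perp\cap U$ in $S^\perp/S$.
\end{definition}

\begin{lemma}[Cleaning identity]\label{lem:cleaning}
Every subspace $U\le V$ satisfies
\begin{equation}\label{eq:g}
  g(U)=\dim U-(n-k)+\dim(S\cap U^\perp)-\dim(S\cap U).
\end{equation}
Consequently $g(U)+g(U^\perp)=2k$.
\end{lemma}

\begin{proof}
We have $\dim(S^\perp\cap U)=2n-\dim(S+U^\perp)=\dim U-(n-k)+\dim(S\cap U^\perp)$, which
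gives~\eqref{eq:g}. Now add the formulas for $U$ and $U^\perp$.
\end{proof}

\begin{lemma}[Subspaces of small support]\label{lem:small}
Suppose that $U\le S+V_E+\spn(v_1,\dots,v_y)$, where $|E|\le t$ and each $v_i$ is local. Then
$g(U)\le(|E|+y-t)_+$.
\end{lemma}

\begin{proof}
Let $W=V_E+\spn(v_1,\dots,v_y)$. Each vector of $S^\perp\cap U$ is congruent modulo $S$ to a vector of
$S^\perp\cap W$, so $g(U)\le g(W)$. Keeping only $\min\{y,t-|E|\}$ of the $v_i$ gives a subspace $W'$
supported on at most $t$ qudits, so $g(W')=0$. Its codimension in $W$ is at most $(|E|+y-t)_+$, and
$g(W)-g(W')$ is at most this codimension.
\end{proof}

\section{Two disjoint correctable sets}\label{sec:two}

The next lemma follows the main step of~\cite{DL}, but keeps two terms that are discarded there.

\begin{lemma}[Two correctable sets]\label{lem:two}
Let $[n]=A\sqcup B\sqcup C$ with $A$ and $B$ correctable. Then
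\[
  \dim r_C(S_{A^c})+\dim S_C\le2|C|-2k .
\]
In particular, $\dim S_C\le|C|-k$.
\end{lemma}

\begin{proof}
Put $N=S^\perp\cap V_{A^c}$. Since $g(V_A)=0$, Lemma~\ref{lem:cleaning} gives
$\dim N=\dim S_{A^c}+2k$. The kernel of $r_C$ on $N$ is $S^\perp\cap V_B=S_B$, which is also its
kernel on $S_{A^c}$. Hence $\dim r_C(N)=\dim r_C(S_{A^c})+2k$. The space $r_C(N)$ is orthogonal to
$S_C$ inside $V_C$, so its dimension is at most $2|C|-\dim S_C$. This proves the first claim. The
second follows because $S_C\le r_C(S_{A^c})$.
\end{proof}

\begin{corollary}\label{cor:basic}
We have $\Delta\ge0$. If $|T|=t$, then
\[
  \dim S_{T^c}=\dim S_T+\Delta
  \qquad\text{and}\qquad
  \dim S_T\le\max\{\Delta,\,t-k\}.
\]
\end{corollary}

\begin{proof}
Choose disjoint $A,B$ of size at most $t$ with $|A\cup B|=\min\{n,2t\}$. Lemma~\ref{lem:two} gives
$1\le k\le(n-2t)_+$, so $\Delta\ge0$. The displayed equality is~\eqref{eq:g} for $U=V_T$. For the
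inequality, choose $C\supseteq T$ of size $\max\{t,n-2t\}$. Its complement splits into two correctable
sets, so $\dim S_T\le\dim S_C\le|C|-k$.
\end{proof}

\section{Full sets and matroid parity}\label{sec:parity}

\begin{definition}[Full sets]
Let $R\le V_M$. A set $X\subseteq M$ is \emph{$R$-full} if $r_X(R)=V_X$. We write $x(R)$ for the
largest size of an $R$-full set.
\end{definition}

Subsets of full sets are full. We first show that high degeneracy on $T$ makes full sets in its
complement small.

\begin{lemma}[Full sets are small]\label{lem:full}
Let $|T|=t$ and $\dim S_T>\Delta$. Put $M=T^c$ and $R=S_M$. Then $x(R)\le\Delta-k$.
\end{lemma}

\begin{proof}
We have $|M|=t+k+\Delta$. If $C\subseteq M$ has size $k+\Delta$, then Lemma~\ref{lem:two} with $A=T$
and $B=M\setminus C$ gives $\dim r_C(R)\le2\Delta$. The same bound therefore holds for smaller $C$. On
the other hand, $\dim R>2\Delta$ by Corollary~\ref{cor:basic}.

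Let $X$ be $R$-full. Then $|X|<k+\Delta$, since otherwise a subset of $X$ would violate the bound just
proved. Start with $C=X$. While $|C|<k+\Delta$, some nonzero vector of $R$ vanishes on $C$. Adding a
qudit from its support to $C$ increases $\dim r_C(R)$. When $|C|$ reaches $k+\Delta$, we obtain
\[
  2|X|+(k+\Delta-|X|)\le\dim r_C(R)\le2\Delta . \qedhere
\]
\end{proof}

Lov\'asz's theorem~\cite{Lovasz} (see also~\cite[Chapter~11]{LP}) states the following. Let
$(\ell_i)_{i\in I}$ be a finite family of two-dimensional subspaces of a vector space. The largest
number of them whose sum is direct equals the minimum of
\[
  \dim K+\sum_j\Bigl\lfloor\tfrac12\Bigl(\dim\bigl(K+\textstyle\sum_{i\in I_j}\ell_i\bigr)-\dim K\Bigr)\Bigr\rfloor
\]
over all subspaces $K$ and all partitions $(I_j)$ of $I$.

We apply this in the dual space of $R$, with $\ell_i$ spanned by the two coordinate functionals at
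qudit $i$. Replacing $K$ by its annihilator $R_0\le R$ gives
\begin{equation}\label{eq:lovasz}
  x(R)=\min_{R_0\le R,\ M=\bigsqcup_jM_j}
  \Bigl(\dim R-\dim R_0+\sum_j\bigl\lfloor\tfrac12\dim r_{M_j}(R_0)\bigr\rfloor\Bigr).
\end{equation}
Qudits with $\dim\ell_i<2$ affect neither side. They lie in no full set, they contribute nothing as
singleton parts, and removing them from a part does not increase its rank.

\begin{lemma}[Complementary subspaces of small support]\label{lem:structure}
Let $R\le V_M$. There are a subspace $Z\le V_M$, a set $E\subseteq M$ of size $f$, and an integer
$\omega\ge0$ such that
\begin{enumerate}[label=(\alph*)]
  \item $\omega+f=|M|-\dim R+x(R)$;
  \item $Z$ is contained in the sum of $R$ and the span of $\omega$ local vectors;
  \item $Z^\perp\cap V_M$ is contained in the sum of $R$, $V_E$ and the span of $\omega+f$ local
        vectors.
\end{enumerate}
\end{lemma}

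\begin{proof}
Among the minimisers in~\eqref{eq:lovasz}, choose one with $\dim R_0$ least. Put
$\rho_j=\dim r_{M_j}(R_0)$. Call $M_j$ \emph{large} if $\rho_j\ge2$. Let $B$ be the union of the large
parts, and let $P=M\setminus B$. Set
\[
  x_0=\sum_j\lfloor\rho_j/2\rfloor=x(R)-(\dim R-\dim R_0),
\]
and let $o$ be the number of large parts with $\rho_j$ odd.

\emph{Step 1: $|B|\ge x_0+2o$.}
Always $|M_j|\ge\rho_j/2$, so it suffices to show that no large part has $\rho_j=2|M_j|-1$. Suppose
one does, so that $|M_j|\ge2$. Then $r_{M_j}(R_0)$ is the kernel of a functional
$\sum_{i\in M_j}\lambda_i$, with $\lambda_i$ a functional on $V_i$. Choose one-dimensional subspaces
$L_i\le\ker\lambda_i$. The space $\bigoplus_iL_i$ lies in $r_{M_j}(R_0)$, and its preimage $R_0'$ in
$R_0$ has codimension $|M_j|-1=\lfloor\rho_j/2\rfloor\ge1$.

Replace $R_0$ by $R_0'$ and split $M_j$ into singletons. These singletons contribute nothing
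to~\eqref{eq:lovasz}, and the other parts contribute no more than before. We obtain a minimiser with
a smaller subspace, a contradiction.

\emph{Step 2: $x(R_0)=x_0$.}
An $R_0$-full set meets $M_j$ in at most $\lfloor\rho_j/2\rfloor$ qudits, so $x(R_0)\le x_0$. For the
reverse inequality, it suffices to show that passing to a hyperplane lowers $x$ by at most one. Let
$X$ be full before this step. Afterwards the projection onto $V_X$ is either all of $V_X$ or the
kernel of a nonzero functional $\sum_{i\in X}\lambda_i$. In the latter case, choose $i$ with
$\lambda_i\ne0$. Then $X\setminus\{i\}$ is still full.

\emph{Step 3: the construction.}
For $i\in P$, choose a one-dimensional subspace $Z_i\le V_i$ containing $r_i(R_0)$, and put
$Z=\bigoplus_{i\in P}Z_i$. Then
\[
  R_0\le Z\oplus V_B=Z^\perp\cap V_M .
\]
The kernel $R_1$ of $r_B$ on $R_0$ lies in $Z$. Put $\omega=|P|-\dim R_1$. Since $Z$ is spanned by
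local vectors, $\omega$ of them span it modulo $R_1$. This proves~(b).

Let $X$ be an $R_0$-full set of size $x_0$. It lies in $B$. Write $\dim r_B(R_0)=2x_0+y$. Then
$0\le y\le o$, because this dimension is at most the sum of the $\rho_j$ over the large parts. Extend
the $2x_0$ coordinate functionals on $X$, by $y$ further coordinate functionals on $B$, to a basis of
the dual of $r_B(R_0)$. No two of the new functionals belong to the same qudit, since $X$ is a largest
full set. Let $Y$ be the set of these $y$ qudits, and put $E=B\setminus(X\cup Y)$. By Step~1,
\[
  f=|B|-x_0-y\ge2o-y\ge y .
\]

Given a vector of $Z\oplus V_B$, subtract an element of $R_0$ so that the $2x_0+y$ chosen coordinates
vanish. The result lies in the sum of $Z$, $V_E$ and the span of $y$ local vectors, one for the
remaining coordinate of each qudit of $Y$. Together with~(b) and $y\le f$, this proves~(c).

Finally, $\dim R_1=\dim R_0-2x_0-y$. Therefore
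\[
  \omega+f=|M|-\dim R_0+x_0=|M|-\dim R+x(R). \qedhere
\]
\end{proof}

\section{The Singleton bound for degenerate codes}\label{sec:singleton}

\begin{lemma}[Degeneracy above the defect]\label{lem:above}
Let $|T|=t$ and $\nu=\dim S_T$. If $\nu>\Delta$, then
\[
  \Delta\ge k,\qquad \nu\le t-k,\qquad 2\nu\le t+2(\Delta-k).
\]
\end{lemma}

\begin{proof}
The first two inequalities follow from Lemma~\ref{lem:full} and Corollary~\ref{cor:basic}. For the
third, apply Lemma~\ref{lem:structure} to $M=T^c$ and $R=S_M$. The same two results give
\begin{equation}\label{eq:budget}
  \omega+f\le(t+k+\Delta)-(\nu+\Delta)+(\Delta-k)=t+\Delta-\nu<t .
\end{equation}
Choose $A\subseteq T$ of size $\min\{t,\omega+2f\}$, and note that $|A|\ge f$. Put $U=Z\oplus V_A$, so
that
\[
  U^\perp=(Z^\perp\cap V_M)\oplus V_{T\setminus A}.
\]
Both $A$ and $E\cup(T\setminus A)$ have size at most $t$. Lemma~\ref{lem:small} therefore gives
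\[
  g(U)\le(|A|+\omega-t)_+,\qquad g(U^\perp)\le(\omega+2f-|A|)_+ .
\]
If $\omega+2f\le t$, these bounds are $(2\omega+2f-t)_+$ and $0$. Otherwise they are $\omega$ and
$\omega+2f-t$. In both cases the cleaning identity yields $2k\le(2\omega+2f-t)_+$. Since $k\ge1$, we
conclude from~\eqref{eq:budget} that $2k\le t+2\Delta-2\nu$.
\end{proof}

\begin{theorem}[Singleton bound with degeneracy]\label{thm:main}
Every $[[n,k,d]]$ stabiliser code over $\F_p$ with $k\ge1$ and degeneracy at least $\nu\ge0$ satisfies
\[
  k+2(d-1)+\varphi(k,d-1,\nu)\le n .
\]
\end{theorem}

\begin{proof}
Take $t=d-1$ and a set $T$ of size $t$ with $\dim S_T\ge\nu$. We must show that
$\Delta\ge\varphi(k,t,\nu)$.

First observe that $\varphi(k,t,\nu)\le\nu$. Indeed, $k<\nu\le t-k$ forces $k\le\lfloor t/2\rfloor$.
So we may assume $\nu>\Delta$. Lemma~\ref{lem:above} then gives $k<\nu\le t-k$ and $\Delta\ge k$. As
$\nu$ is an integer, it also gives $\Delta\ge k+\nu-\lfloor t/2\rfloor$.
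\end{proof}

\section{Codes attaining the bound}\label{sec:sharp}

We first prescribe the stabilisers of small support, and then choose the others at random.

\begin{lemma}[Completion]\label{lem:completion}
Let $S_0\le V$ be isotropic of dimension $n-k_0$, with logical content function $g_0$, and let
$1\le k\le k_0$. Suppose that $g_0(V_E)\le k_0-k$ for all $|E|=t$. If $p>\binom nt$, then $S_0$ is
contained in a code $S$ with $k$ logical qudits and distance at least $t+1$.
\end{lemma}

\begin{proof}
The space $L=S_0^\perp/S_0$ is symplectic of dimension $2k_0$. Let $L_E$ be the image of
$S_0^\perp\cap V_E$ in $L$. Choose an isotropic subspace $\bar S\le L$ of dimension $k_0-k$ uniformly
at random. The symplectic group is transitive on nonzero vectors, so a given one-dimensional subspace
lies in $\bar S^\perp$ with probability
\[
  \frac{p^{k_0+k}-1}{p^{2k_0}-1}\le p^{k-k_0}.
\]
Each $L_E$ with $|E|=t$ has fewer than $p^{k_0-k}/(p-1)$ such subspaces. Thus
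$L_E\cap\bar S^\perp\ne0$ with probability less than $1/(p-1)$. By the union bound, some $\bar S$
makes all these intersections zero. Its preimage $S$ satisfies $S^\perp\cap V_E\le S_0\le S$ for all
$|E|=t$.
\end{proof}

For $h\ge0$, write $[y]_h=\min\{y_+,h\}$. We will use the identities
\begin{equation}\label{eq:clip}
  [y]_h+[h-y]_h=h,\qquad [y]_{a+b}=[y]_a+[y-a]_b\quad(a,b\ge0).
\end{equation}

\begin{lemma}[Reed--Solomon blocks]\label{lem:block}
Let $D,h\ge0$ and $D+h\le m\le p$. There is an isotropic subspace of dimension $m-h$ on $m$ qudits for
which every set of $z$ qudits has logical content $[z-D]_h+[z-(m-D-h)]_h$.
\end{lemma}

\begin{proof}
Take nested Reed--Solomon codes $C_1\le C_2\le\F^m$ of dimensions $D$ and $D+h$. The space
$C_1\times C_2^\perp$ is isotropic, with symplectic complement $C_2\times C_1^\perp$. All four
classical codes are MDS. In an MDS code of dimension $a$, the words supported on $z$ given positions
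form a space of dimension $(z-m+a)_+$. The logical content is therefore
\[
  (z-D)_+-(z-D-h)_++(z-m+D+h)_+-(z-m+D)_+ . \qedhere
\]
\end{proof}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $k\ge1$, $0\le\nu\le t$ and $n=k+2t+\varphi(k,t,\nu)$. For every prime $p>\binom nt$ there is an
$[[n,k,t+1]]$ stabiliser code over $\F_p$ with degeneracy at least $\nu$.
\end{theorem}

\begin{proof}
Suppose first that $\nu\le k$ or $\nu>t-k$. Let $S_0$ be spanned by the $Z$ operators of $\nu$
distinct qudits. Then $k_0=k+2t$ and $g_0(V_E)\le2t$ for $|E|=t$, so Lemma~\ref{lem:completion}
applies. Deleting these $\nu$ qudits preserves the distance, so the distance is exactly $t+1$
by~\eqref{eq:QSB}.

Now suppose that $k<\nu\le t-k$, and put $w=\lfloor t/2\rfloor$. Then $k\le w\le t-k$. Replacing $\nu$
by $\max\{\nu,w\}$ does not change $n$, so we may assume $\nu\ge w$. Set
\[
  D=\nu-w\ge0,\qquad H=t-\nu\ge k .
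\]
Then $D+H=t-w$ and $n=2t+2k+D$. Also $p>\binom nt\ge n$.

Let $S_0$ be the direct sum of two blocks from Lemma~\ref{lem:block}, both with parameter $D$. The
first lives on a set $T$ of $t$ qudits and has $h=H$. The second lives on the remaining $t+2k+D$
qudits and has $h=H+k$. Thus $T$ supports $t-H=\nu$ independent stabilisers, and $k_0=2H+k$.

Suppose that $|E|=t$ and that $z$ of the qudits of $E$ lie outside $T$. By Lemma~\ref{lem:block}
and~\eqref{eq:clip},
\begin{align*}
  g_0(V_E)&=[t-z-D]_H+[t-z-w]_H+[z-D]_{H+k}+[z-\nu-k]_{H+k}\\
          &=2H-[z-w]_H+[z-D-H]_k+[z-\nu-k]_{H+k}.
\end{align*}
Since $D+H\ge w$, the third term in the last line is at most $[z-w]_k$. Since $\nu\ge w$ and $z\le t$,
we have $z-\nu-k\le\min\{z-w-k,\,H-k\}$, so the fourth term is at most $[z-w-k]_{H-k}$. These two
bounds sum to $[z-w]_H$. Hence $g_0(V_E)\le2H=k_0-k$, and Lemma~\ref{lem:completion} gives a code of
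distance at least $t+1$.

If the distance were larger, we could apply Lemma~\ref{lem:above} with $t+1$ in place of $t$, to a set
containing $T$. The value of $\Delta$ would be $k+D-2<\nu$, so the lemma would give $2\nu\le t+2D-3$.
This contradicts $\nu=w+D$.
\end{proof}

\begin{remark}[A simple example on the plateau]
Let $1\le k\le m$, and let $S_0$ be spanned by the operators $Z\otimes Z^{-1}$ on $m$ disjoint pairs
of qudits. Then $g_0(V_E)=|E|$ for every $E$. For large $p$, Lemma~\ref{lem:completion} gives a code
of length $2m$ with $k$ logical qudits, distance at least $m-k+1$, and $m$ independent stabilisers of
weight two. Thus $\Delta=k$ allows unbounded degeneracy, whereas $\Delta<k$ allows degeneracy at most
$\Delta$.
\end{remark}

\section{Entanglement-assisted codes}\label{sec:EA}

In this section qudits have dimension $p^e$. Each $V_i$ is a symplectic space of dimension $2e$ over
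$\F_p$, which we regard as $e$ \emph{layers} $\F_p^2$. Weights count qudits, and all dimensions are
over $\F_p$.

\begin{definition}[Additive entanglement-assisted code]
An $[[n,k,d;c]]$ code is an $\F_p$-subspace $N\le V$ whose radical $R=N\cap N^\perp$ satisfies
$\dim N/R=2ek>0$ and $\dim N^\perp/R=2ec$, and for which the least weight in $N\setminus R$ is $d$.
\end{definition}

Here $N^\perp$ is the sender's part of the stabiliser, and $k$ and $c$ are multiples of $1/e$. Write
$\kappa=ek$ and $\gamma=ec$, so that $\dim R=en-\kappa-\gamma$. Put $s=n-d+1$.

\begin{theorem}[Least entanglement]\label{thm:EA}
Let $1\le d\le n$. Every additive code of length $n$ in dimension $p^e$ with distance at least $d$
satisfies $k\le s$ and
\begin{equation}\label{eq:EA}
  c\ \ge\
  \begin{cases}
    (k+n-2s)_+, & n\le2s,\\[3pt]
    k+(n-2s)\Bigl(\dfrac1e\Bigl\lceil\dfrac{2ek}{s}\Bigr\rceil-1\Bigr)_+, & n>2s .
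  \end{cases}
\end{equation}
If $p>n$, then for every multiple $k$ of $1/e$ with $0<k\le s$, some such code attains equality.
\end{theorem}

\begin{proof}
\emph{The lower bound.}
Write $\rho(C)=\dim r_C(R)$. If $|C|=s$, then $N\cap V_{C^c}\le R$, and so
$\dim r_C(N)=\rho(C)+2\kappa$. In particular,
\begin{equation}\label{eq:perset}
  0\le\rho(C)\le2(es-\kappa).
\end{equation}
The space $r_C(N)$ is orthogonal in $V_C$ to $R\cap V_C$, which has dimension $\dim R-\rho(C^c)$.
Therefore $\dim R\le2(es-\kappa)+\rho(C^c)-\rho(C)$, that is,
\begin{equation}\label{eq:gamma}
  \gamma\ge\kappa+e(n-2s)-\bigl(\rho(C^c)-\rho(C)\bigr).
\end{equation}
Choose $C$ to maximise $\rho$ among sets of size $s$. If $n\le2s$, then $\rho(C^c)\le\rho(C)$, and the
first case follows.

Suppose $n>2s$. List the qudits of $C^c$ greedily, always taking one that increases $\rho$ the most.
The gain from adding $i$ to a set $Y$ is $\dim r_i(R\cap V_{Y^c})$, which cannot grow with $Y$. The
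successive gains are therefore nonincreasing integers. The first $s$ of them sum to at most $\rho(C)$.
By~\eqref{eq:perset}, each of the remaining $n-2s$ is at most
\[
  \lfloor2(es-\kappa)/s\rfloor=2e-\lceil2\kappa/s\rceil .
\]
Substituting in~\eqref{eq:gamma} gives $\gamma\ge\kappa+(n-2s)(\lceil2\kappa/s\rceil-e)$.

It remains to prove $\gamma\ge\kappa$ when $n>2s$. Take disjoint sets $C,C'$ of size $s$. From
$N\cap V_{C^c}\le R$ we get $N\le R^\perp\le N^\perp+V_C$, and likewise for $C'$. Choose linear maps
$\alpha,\alpha':N\to N^\perp$ with $v+\alpha(v)\in V_C$ and $v+\alpha'(v)\in V_{C'}$. Vectors with
disjoint supports are orthogonal, so $\langle u,v\rangle=-\langle\alpha(u),\alpha'(v)\rangle$ for
$u,v\in N$. The form has rank $2\kappa$ on $N$ and rank $2\gamma$ on $N^\perp$, whence
$\kappa\le\gamma$.

\emph{A Reed--Solomon layer.}
Assume $p>n$. Fix distinct $a_1,\dots,a_n\in\F_p$, and put $\Pi(z)=\prod_i(z-a_i)$. For
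$(2s-n)_+\le j\le s$, choose a squarefree $h\in\F_p[z]$ of degree $j$ that is coprime to $\Pi$. For
$j\ge2$ any irreducible polynomial will do, and for $j=1$ we use $p>n$. In one layer, let
\[
  W_j=\Bigl\{\Bigl(\bigl(u(a_i)\bigr)_i,\ \Bigl(\frac{v(a_i)}{h(a_i)\Pi'(a_i)}\Bigr)_i\Bigr):
  \deg u,\deg v<s\Bigr\}.
\]
This space has dimension $2s$, and its nonzero vectors have weight at least $d$. Since
$\deg(uv)\le n+j-2$, the residues of $uv/(h\Pi)$ at its finite poles sum to zero:
\[
  \sum_i\frac{u(a_i)v(a_i)}{h(a_i)\Pi'(a_i)}=-\sum_{h(b)=0}\frac{u(b)v(b)}{h'(b)\Pi(b)} .
\]
Evaluation at the $j\le s$ roots of $h$ is surjective over the splitting field, so this pairing has
rank $j$. The symplectic form thus has rank $2j$ on $W_j$.

\emph{Equality without teleportation.}
Put $m=(\lceil2\kappa/s\rceil-e)_+\le e$, and suppose that $n\le2s$ or $m=e$. If $\kappa\ge e(2s-n)$,
write $\kappa=j_1+\dots+j_e$ with $(2s-n)_+\le j_l\le s$, and take $N=\bigoplus_lW_{j_l}$. Then
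$\dim R=2es-2\kappa$, so $\gamma=\kappa+e(n-2s)$.

If $\kappa<e(2s-n)$, start from this code for the value $e(2s-n)$, which has $\gamma=0$. Enlarge its
radical to an isotropic space $R'$ of dimension $en-\kappa$, and take $N=R'^\perp$. The distance does
not decrease, and still $\gamma=0$.

\emph{Equality with teleportation.}
Suppose that $n>2s$ and $m<e$. The even integer $\ell=2\kappa-2ms$ satisfies $0\le\ell\le(e-m)s$. This
is clear for $m=0$, and for $m>0$ it follows from $(e+m-1)s<2\kappa\le(e+m)s$.

Let $G\le\F_p^{(e-m)n}$ be the direct sum of $e-m$ Reed--Solomon codes of length $n$ and dimension
$s$, one in each of $e-m$ layers. Every bilinear form on $G$ can be written as $u\cdot\psi(u')$ with
$\psi:G\to\F_p^{(e-m)n}$ linear. We may therefore choose $\psi$ so that
$u\cdot\psi(u')-u'\cdot\psi(u)$ has rank $\ell$. Put
\[
  N_0=\{(u,\psi(u)+v):u\in G,\ v\in G^\perp\}.
\]
This space has dimension $(e-m)n$, and the form has rank $\ell$ on it. Any vector of $N_0$ of weight
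below $d$ has $u=0$, and so lies in the radical.

Let $N$ be the direct sum of $N_0$ and a copy of $W_s$ in each remaining layer. The form has rank
$\ell+2ms=2\kappa$ on $N$, the distance is at least $d$, and $\dim R=(e-m)n-\ell$. Hence
$\gamma=\kappa+m(n-2s)$.
\end{proof}

The last construction is a symplectic form of the space sharing in~\cite{SJ}, with the teleportation
codes of~\cite{Grassl} as one component.

\begin{corollary}[Validity of the Brun--Devetak--Hsieh bound]
Let $\sigma=n-k-d+1$. Every additive code in dimension $p^e$ with $k>(2e-1)\sigma$ satisfies
$k+2(d-1)\le n+c$. If $0<k\le(2e-1)\sigma$, $ek$ is an integer, $n>2s$ and $p>n$, then some additive
code with distance at least $d$ violates this inequality.
\end{corollary}

\begin{proof}
The inequality reads $c\ge k+n-2s$. For $n\le2s$ it follows from~\eqref{eq:EA}. For $n>2s$ the
coefficient of $n-2s$ in~\eqref{eq:EA} is at most one, with equality exactly when $2ek>(2e-1)s$.
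\end{proof}

For $e=1$ the condition is that of~\cite{BWK}. For $e=2$, $p>20$ and $(n,k,d)=(20,3,16)$, the least
entanglement is $c=8$. The entropic bound gives only $c\ge5$, while the inequality of~\cite{BDH} would
demand $c\ge13$.

\section{Discussion}\label{sec:discussion}

We have determined how far degeneracy moves a stabiliser code from the Singleton bound. The cost first
grows with $\nu$ and then stays at $k$ until $\nu$ reaches $\lfloor t/2\rfloor$. It then grows again,
and returns to $\nu$ once $\nu>t-k$.

\paragraph{Comparison with entropic proofs.}
In the maximally mixed code state, the entropy of $T$ is $|T|-\dim S_T$, measured in qudits.
Theorem~\ref{thm:main} can thus be stated for arbitrary quantum codes, but it is then false. Take two
copies of a $[[2t+3,3,t+1]]$ code in a large prime dimension $p$, together with a pure product state
on $2t+3$ qudits, and merge corresponding positions. The result is an additive $[[2t+3,2,t+1]]$ code
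in dimension $p^3$ with $\Delta=1$. Every set of $t$ qudits has entropy at most $2t/3$, so for $t\ge6$
the analogue of Theorem~\ref{thm:main} would require $\Delta\ge2$.

No entropy or weight-enumerator argument that is valid in every local dimension can therefore
prove~\eqref{eq:main}. Our proof uses the fact that a subspace projects onto a qudit with rank $0$,
$1$ or $2$.

\paragraph{Scope and limitations.}
The proof of Theorem~\ref{thm:main} applies unchanged to $\F_q$-linear codes over any finite field,
with dimensions taken over $\F_q$. For nondegenerate codes the theorem reduces to~\eqref{eq:QSB},
which is then optimal over large fields. Both sharpness results need a large characteristic, and we do
not claim that the bounds are attained for qubits. The exact cost of degeneracy for additive codes in
dimension $p^e$ with $e\ge2$ remains open.

\paragraph{Formalisation.}
Unlike the proof in~\cite{DL}, ours have not been machine-checked. Apart from Lov\'asz's theorem, the
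lower bounds use only dimension counts of the kind formalised there.

\begin{thebibliography}{99}

\bibitem{BWK} J.-H. Baek, B.-S. Won, and J.-L. Kim. Validity and maximum violation of the
entanglement-assisted quantum Singleton bound for linear stabilizer codes. arXiv:2611.32126, 2026.

\bibitem{BT} S. Bravyi and B. Terhal. A no-go theorem for a two-dimensional self-correcting quantum
memory based on stabilizer codes. \emph{New J. Phys.} 11:043029, 2009.

\bibitem{BDH} T. A. Brun, I. Devetak, and M.-H. Hsieh. Catalytic quantum error correction.
\emph{IEEE Trans. Inform. Theory} 60:3073--3089, 2014.

\bibitem{CRSS} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane. Quantum error
correction via codes over GF(4). \emph{IEEE Trans. Inform. Theory} 44:1369--1387, 1998.

\bibitem{DL} F. Dehmel and S. Li. A symplectic proof of the Quantum Singleton Bound.
arXiv:2602.20186, 2026.

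\bibitem{Gottesman} D. Gottesman. \emph{Stabilizer Codes and Quantum Error Correction}. PhD thesis,
Caltech, 1997.

\bibitem{Grassl} M. Grassl. Entanglement-assisted quantum communication beating the quantum Singleton
bound. \emph{Phys. Rev. A} 103:L020601, 2021.

\bibitem{GHW} M. Grassl, F. Huber, and A. Winter. Entropic proofs of Singleton bounds for quantum
error-correcting codes. \emph{IEEE Trans. Inform. Theory} 68:3942--3950, 2022.

\bibitem{GZ} V. Grishin and A. L. Zabokritskiy. The strengthened quantum Hamming bound of Yu, Lai, and
Oh. arXiv:2610.30088, 2026.

\bibitem{HG} F. Huber and M. Grassl. Quantum codes of maximal distance and highly entangled subspaces.
\emph{Quantum} 4:284, 2020.

\bibitem{KS} G. Kalachev and S. Sadov. A linear-algebraic and lattice-theoretical look at the Cleaning
Lemma of quantum coding theory. \emph{Linear Algebra Appl.} 649:96--121, 2022.

\bibitem{KL} E. Knill and R. Laflamme. Theory of quantum error-correcting codes. \emph{Phys. Rev. A}
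55:900--911, 1997.

\bibitem{Lovasz} L. Lov\'asz. Selecting independent lines from a family of lines in a space.
\emph{Acta Sci. Math. (Szeged)} 42:121--131, 1980.

\bibitem{LP} L. Lov\'asz and M. D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem{NT} A. Nemec and T. Tansuwannont. A Hamming-like bound for degenerate stabilizer codes.
arXiv:2306.00048, 2023.

\bibitem{Rains} E. M. Rains. Nonbinary quantum codes. \emph{IEEE Trans. Inform. Theory}
45:1827--1832, 1999.

\bibitem{SJ} H. Sun and S. A. Jafar. On the capacity of erasure-prone quantum storage with
erasure-prone entanglement assistance. Preprint, 2025.

\bibitem{ZC1} Y.-X. Zhang and J.-L. Chen. Degeneracy cannot violate the quantum Hamming bound.
arXiv:2606.15558, 2026.

\bibitem{ZC2} Y.-X. Zhang and J.-L. Chen. The quantum Hamming bound in arbitrary local dimension.
arXiv:2606.22538, 2026.

\end{thebibliography}

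\end{document}
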